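\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\hatJ{\hat{J}}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\D{\Delta}
\def\e{\varepsilon}

\begin{document}

\title{A closed formula for the non-commutative $A$-polynomial of twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Sun found, by computer, the minimal inhomogeneous recursion
for the colored Jones function of the twist knot with $p$ full twists, for
$-8\le p\le 11$. Its order is $2p-1$ for positive $p$ and $2|p|$ for negative
$p$. We give a short proof by hand, which works for every $p\neq0$ and writes
the recursion as a Chebyshev-type polynomial in first order $q$-difference
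operators. Starting from Masbaum's formula, we obtain the recursion from two
symmetries of one sum and three contiguity relations of one kernel. No
certificate has to be found and no linear system has to be solved.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The goal}

Our aim is to reprove, in an elementary way and for all twist knots at once,
the main theorem of Garoufalidis and Sun \cite[Thms.~1 and~2]{GS2}, which
determines the minimal recursion for the colored Jones function in a finite
range of twists. Expanded in powers of the shift operator, these recursions soon
fill pages. Written in terms of suitable first order operators, they take one
line, and in that form they are easy to prove.

\subsection{The colored Jones function and its recursions}

Let $J_K(n)\in\BZ[q^{\pm1}]$, for $n\ge1$, be the Jones polynomial of a
$0$-framed knot $K$ colored by the $n$-dimensional irreducible representation of
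$\mathfrak{sl}_2$, with value $1$ on the unknot. The operators
$$
(Ef)(n)=f(n+1),\qquad (Qf)(n)=q^nf(n)
$$
satisfy $EQ=qQE$. Let $\cD$ be the ring of polynomials in $E$ over $\BQ(q,Q)$
with this commutation rule. The \emph{order} of an element is its degree in
$E$. The ring $\cD$ acts on sequences in $\BQ(q)$, provided that we identify
sequences which agree for large $n$. By the division algorithm, its left ideals
are principal.

An \emph{inhomogeneous recursion} for $J_K$ is an equation $PJ_K=B$ with
$0\ne P\in\cD$ and $B\in\BQ(q,q^n)$. Every knot has one with $B=0$ \cite{GL},
and the generator of the annihilator of $J_K$ is the \emph{non-commutative
$A$-polynomial}. The AJ Conjecture \cite{Ga} for $K$ says that the substitution
$(q,E,Q)=(1,L,M^2)$ turns this generator into $(L-1)A_K(L,M)$, up to a factor in
$\BQ(M)$. Here $A_K$ is the $A$-polynomial of \cite{CCGLS} without its abelian
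factor.

\subsection{Earlier computations}

Let $K_p$ be the twist knot made of a clasp and $p$ full twists, with the
conventions of \cite{GS2}. Thus $K_1=3_1$, $K_{-1}=4_1$, $K_2=5_2$ and
$K_{-2}=6_1$. We write $J_p$ and $A_p$ for its invariants.

Hoste and Shanahan found a recursion in $p$ for $A_p$ and proved that $A_p$ is
irreducible \cite{HS1,HS2}, and Mathews gave a closed formula \cite{Mt}. Takata
recovered $A_p$ from the $q=1$ limit of the term ratios in Masbaum's formula for
$J_p$ \cite{Ta}. Le proved the AJ Conjecture for all twist knots by means of skein
modules \cite{Le}; his proof does not give a formula for the operator.

The computation in \cite{GS2} has three stages. It starts from the recursion for
the cyclotomic function of $K_p$, which is the main result of \cite{GS1} (see
\cite{MM} for a HOMFLY version). It converts that recursion by creative
telescoping with $|p|$ certificates, guessing a denominator and solving a linear
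system by machine for each $p$. Finally it compares the output with $A_p$ and
quotes irreducibility. The range treated is $-8\le p\le11$, and the larger range
$-14\le p\le15$ is recorded in \cite{GK1}. Further computer calculations, for
double twist knots, are in \cite{GK2}. We know of no earlier formula valid for
all $p$.

\subsection{The formula}

Let $U,V$ be non-commuting letters. Define
$T$ and $R_p\in\BZ[q^{\pm1}]\langle U,V\rangle$, for $p\in\BZ$, by
\begin{equation}
\label{eq.R}
T=1+qU+V-UV,\qquad R_0=1,\quad R_1=V,\quad R_{p+1}+qR_{p-1}=R_p\,T.
\end{equation}
As we will see in Section \ref{sub.cheb}, the degree of $R_p$ is
$$
d=\begin{cases}2p-1&\text{if }p>0,\\ 2|p|&\text{if }p\le0.\end{cases}
$$
Put $\D_j=1-q^jQ^2$, and for $j\ge1$ consider the first order operators
\begin{equation}
\label{eq.UVW}
W_j=\frac1{\D_j}(E+qQ),\qquad
U_j=\frac1{\D_j}(q^{j-1}QE+1),\qquad
V_j=\frac1{\D_j}(q^{1-j}Q^{-1}E+q^2Q^2).
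\end{equation}
A word $w$ in $U,V$ of length at most $j$ gives an operator $[w]_j\in\cD$ as
follows: pad $w$ on the left with $W$'s to length $j$, and give the letters the
subscripts $j,\dots,1$. Extend this linearly over $\BZ[q^{\pm1}]$. For example,
$$
[R_1]_1=V_1,\qquad q[R_{-1}]_2=[1+qU-UV]_2=W_2W_1+qW_2U_1-U_2V_1.
$$
As usual, $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$.

\begin{theorem}
\label{thm.main}
Let $p\neq0$, and let $\cA_p=[R_p]_d\,(1-Q)$.
\begin{itemize}
\item[(a)] For all $n\ge1$,
\begin{equation}
\label{eq.main}
(\cA_pJ_p)(n)=\frac1{(q^{n+1};q)_{d-1}}.
\end{equation}
\item[(b)] This is the minimal inhomogeneous recursion for $J_p$. Its order is
$d$, and every inhomogeneous recursion for $J_p$ is a left multiple of it.
\item[(c)] At $(q,E,Q)=(1,L,M^2)$ the operator $\cA_p$ becomes $A_p(L,M)$ times
a nonzero element of $\BQ(M)$.
\end{itemize}
\end{theorem}

The annihilator of the right hand side of \eqref{eq.main} is generated by
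$(1-q^dQ)E-(1-qQ)$. By (b), the non-commutative $A$-polynomial of $K_p$ is
therefore
$$
\bigl((1-q^dQ)E-(1-qQ)\bigr)\,\cA_p,
$$
and (c) gives the AJ Conjecture for $K_p$. Part (b) also shows that the minimal
recursion is unique up to a left factor in $\BQ(q,Q)$. So in the range of
\cite{GS2}, Equation \eqref{eq.main} is the recursion computed there.

\subsection{A sample of the recursions}

Multiplying out the first four cases gives the following.

\begin{theorem}
\label{thm.sample}
For $p=\pm1,\pm2$, and with $Q=q^n$, the minimal inhomogeneous recursion is
\begin{equation}
\label{eq.sample}
\sum_{s=0}^d b_s\,\frac{\D_{2s}(1-q^sQ)}{\D_s\D_{s+1}\cdots\D_{s+d}}\,J_p(n+s)
=\frac{\kappa}{(qQ;q)_{d-1}},
\end{equation}
with the following data.
{\small
\begin{align*}
p=1:\quad \kappa&=Q,\qquad b_0=q^2Q^3,\qquad b_1=1.\\[1mm]
p=-1:\quad \kappa&=qQ,\qquad b_0=b_2=q^2Q^2,\qquad
b_1=-1+qQ+(q+q^3)Q^2+q^3Q^3-q^4Q^4.\\[1mm]
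p=2:\quad \kappa&=q^4Q^2,\qquad b_0=q^9Q^7,\qquad b_3=1,\\
b_1&=q^5Q^2\bigl(1-qQ-(q-q^2-q^3+q^4)Q^2+(q^2+q^5)Q^3+2q^5Q^4-q^6Q^5\bigr),\\
b_2&=q\bigl(-1+2q^2Q+(q^2+q^5)Q^2-(q^4-q^5-q^6+q^7)Q^3-q^7Q^4+q^9Q^5\bigr).\\[1mm]
p=-2:\quad \kappa&=q^6Q^2,\qquad b_0=q^8Q^4,\qquad b_4=q^{12}Q^4,\\
b_1&=-q^5Q^2\bigl(1+q-(2q^2+q^3)Q-(q+q^2-q^3+q^5+q^6)Q^2\\
&\qquad+(q^3-q^5-q^6+q^7)Q^3-(q^4-q^6-q^7+q^8)Q^4-q^8Q^5+q^9Q^6\bigr),\\
b_2&=q\bigl(1+q^{16}Q^8-(2q^2+q^3)(Q+q^{12}Q^7)
-(q^2+q^3-q^4-q^5+q^6)(Q^2+q^8Q^6)\\
&\qquad+(2q^4+q^5-2q^6-q^7+2q^8+q^9)(Q^3+q^4Q^5)+(q^5-q^6+3q^8+3q^9)Q^4\bigr),\\
b_3&=-1+q^3Q+(q^3-q^5-q^6+q^7)Q^2-(q^6-q^8-q^9+q^{10})Q^3\\
&\qquad+(q^8+q^9-q^{10}+q^{12}+q^{13})Q^4+(2q^{13}+q^{14})Q^5-(q^{15}+q^{16})Q^6.
\end{align*}
}
\end{theorem}

After multiplication by $(-1)^d\D_1\cdots\D_{2d-1}$, these agree term by term
with the formulas of \cite[Thm.~1]{GS2}.

\subsection{Plan of the proof}

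Section \ref{sec.strategy} states Masbaum's formula and describes the steps.
Sections \ref{sec.cyc} and \ref{sec.kernel} prove part (a) of Theorem
\ref{thm.main}, and Section \ref{sec.min} proves part (b). These three sections
use nothing about knots except Masbaum's formula. Section \ref{sec.odds}
contains the comparison (c) and a recursion in the number of twists. The
expansions in Theorem \ref{thm.sample} are carried out in Appendix
\ref{sec.expand}.

\section{The strategy}
\label{sec.strategy}

Abbreviate $(q;q)_k$ to $(q)_k$, and put $1/(q)_k=0$ for $k<0$, so that
$1/(q)_{k-1}=(1-q^k)/(q)_k$ for every integer $k$. Masbaum's formula
\cite[Thm.~5.1]{Ma}, in the normalization of \cite{GS2}, reads
\begin{align}
\label{eq.J}
J_p(n)&=\sum_{m=0}^{n-1}\frac{q^{-nm}\,(q)_{n+m}}{(1-q^n)\,(q)_{n-m-1}}\,
\hatJ_p(m),\\
\label{eq.hatJ}
\hatJ_p(m)&=\sum_{k=0}^m(-1)^{m+k}q^{m(m+3)/2+pk(k+1)+k(k-1)/2}\,
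\frac{(1-q^{2k+1})\,(q)_m}{(q)_{m+k+1}(q)_{m-k}}.
\end{align}
The sequence $\hatJ_p$ is Habiro's \emph{cyclotomic function} of $K_p$. We
proceed in three steps.

\begin{itemize}
\item[(a)] We let $U,V$ act on sequences in $m$ and show that $R_p\hatJ_p$ is
the sequence $\delta=(1,0,0,\dots)$. The proof extends \eqref{eq.hatJ} to all
$k\in\BZ$ and cancels terms in pairs. This use of symmetry is familiar from
identities of Rogers--Ramanujan type; see Paule \cite{Pa}.
\item[(b)] We place the kernel of \eqref{eq.J} in a family indexed by $j\ge0$.
Passing from $j-1$ to $j$ converts $1,U,V$ into $W_j,U_j,V_j$. After $d$ steps,
$R_p\hatJ_p=\delta$ has become \eqref{eq.main}. The operators \eqref{eq.UVW}
are variants of the Askey--Wilson divided difference \cite{AW}; operators of the
same shape represent the quantum $Q$-system in \cite{DK}.
\item[(c)] We deduce minimality from irreducibility at $q=1$, an idea taken from
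\cite{GS1,GS2}. Our formula lets us prove the irreducibility directly. As in
\cite{Le}, the growth of the degree of $J_p(n)$ excludes the one remaining case.
\end{itemize}

The commutative version of \eqref{eq.R}, and the substitution \eqref{eq.uv}
below, occur in \cite{HS1} and \cite{Ta}. Steps (a) and (b) may be read as a
lift of Takata's calculation from $q=1$ to all $q$.

\section{A recursion for the cyclotomic function}
\label{sec.cyc}

\subsection{Chebyshev polynomials}
\label{sub.cheb}

Define polynomials $S_i$ in $T$, for $i\in\BZ$, by $S_0=0$, $S_1=1$ and
$S_{i+1}+qS_{i-1}=TS_i$. For $i\ge1$, the polynomial $S_i$ is monic of degree
$i-1$ in $T$, and $S_{-i}=-q^{-i}S_i$. Comparing recursions and initial values
gives
\begin{equation}
\label{eq.RS}
R_p=VS_p-qS_{p-1}=q^{p}\,(S_{1-p}-VS_{-p}).
\end{equation}
So the part of $R_p$ of highest degree is $V(-UV)^{p-1}$ for $p>0$ and
$q^p(-UV)^{|p|}$ for $p\le0$. In both cases it is a single word of length $d$.

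\subsection{Two symmetries}

On sequences $h(m)$, $m\ge0$, define
$$
(Uh)(m)=q^mh(m),\qquad (Vh)(m)=q^{-m}h(m)+qh(m-1),\qquad\text{where }h(-1)=0.
$$
Then $(Th)(m)=(q^{-m}+q^{m+1})h(m)+q(1-q^m)h(m-1)$.

\begin{proposition}
\label{prop.cyc}
$R_p\hatJ_p=\delta$.
\end{proposition}

\begin{proof}
For $m\ge0$ and $i,k\in\BZ$, put
$$
F_k(m)=(-1)^{m+k}\,\frac{q^{m(m+3)/2+(2p+1)k(k+1)/2}\,(q)_m}{(q)_{m+k+1}(q)_{m-k}},
\qquad h_i=\sum_{k\in\BZ}q^{-ik}F_k.
$$
For each $m$ the sum is finite. Since $F_{-1-k}=-F_k$, we have
$$
h_0=0,\qquad h_1=\sum_{k\ge0}(q^{-k}-q^{k+1})F_k=\hatJ_p.
$$
The definition of $F_k$ gives
\begin{equation}
\label{eq.ratio}
q(1-q^m)F_k(m-1)=-q^{-m}(1-q^{m+k+1})(1-q^{m-k})F_k(m),
\end{equation}
where both sides vanish if $m=0$. This says that $TF_k=(q^{-k}+q^{k+1})F_k$.
Hence $Th_i=h_{i+1}+qh_{i-1}$, and so $h_i=S_i\hatJ_p$ for all $i\in\BZ$. By
\eqref{eq.RS},
$$
(R_p\hatJ_p)(m)=(Vh_p-qh_{p-1})(m)
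=\sum_{k\in\BZ}q^{-pk}\Bigl((q^{-m}-q^{k+1})F_k(m)+qF_k(m-1)\Bigr).
$$
For $m=0$ the only nonzero term is $(1-q)F_0(0)=1$. For $m\ge1$, Equation
\eqref{eq.ratio} turns the large parenthesis into
$(q^{-k}-1)(1-q^{m+k+1})F_k(m)/(1-q^m)$, and the sum becomes
$$
(-1)^mq^{m(m+3)/2}(q)_{m-1}\sum_{k\in\BZ}(-1)^kq^{pk^2}\,
\frac{q^{k(k-1)/2}-q^{k(k+1)/2}}{(q)_{m+k}(q)_{m-k}}.
$$
The summand is odd in $k$, so this is zero.
\end{proof}

\section{From the cyclotomic function to the colored Jones function}
\label{sec.kernel}

For $j\ge0$ and $n\ge1$, define the finite sums
$$
(\Gamma_jh)(n)=\sum_{m\ge0}\gamma_j(n,m)\,h(m),\qquad
\gamma_j(n,m)=q^{-(n+j)m}\frac{(q)_{n+m}}{(q)_{n+j-m-1}}.
$$
Equation \eqref{eq.J} says that $\Gamma_0\hatJ_p=(1-Q)J_p$.

\begin{proposition}
\label{prop.kernel}
For $j\ge1$ we have
$$
\Gamma_j=W_j\Gamma_{j-1},\qquad \Gamma_jU=U_j\Gamma_{j-1},\qquad
\Gamma_jV=V_j\Gamma_{j-1}.
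$$
\end{proposition}

\begin{proof}
Write $Q=q^n$, $z=q^m$ and $\gamma=\gamma_j(n,m)$. From the definition,
\begin{align*}
\gamma_{j-1}(n,m)&=(z-q^{j-1}Q)\,\gamma,\\
\gamma_{j-1}(n+1,m)&=(1-qQz)\,\gamma,\\
\gamma_j(n,m+1)&=q^{-j}Q^{-1}(1-qQz)(1-q^{j-1}Qz^{-1})\,\gamma.
\end{align*}
Insert the first two relations in \eqref{eq.UVW}. The factor $\D_j$ cancels each
time, leaving
$$
W_j\gamma_{j-1}=\gamma,\qquad U_j\gamma_{j-1}=z\gamma,\qquad
V_j\gamma_{j-1}=(q^{1-j}Q^{-1}+qQ-q^{2-j}z)\,\gamma.
$$
By the third relation, the last expression equals
$q^{-m}\gamma_j(n,m)+q\gamma_j(n,m+1)$. Now multiply the three identities by
$h(m)$ and sum over $m\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(a)]
Applying Proposition \ref{prop.kernel} one letter at a time, we get
$\Gamma_dw=[w]_d\Gamma_0$ for every word $w$ of length at most $d$. With
Proposition \ref{prop.cyc}, this gives
\[
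\cA_pJ_p=[R_p]_d\,\Gamma_0\hatJ_p=\Gamma_dR_p\hatJ_p=\Gamma_d\delta
=\frac{(q)_n}{(q)_{n+d-1}}.\qedhere
\]
\end{proof}

\section{Minimality}
\label{sec.min}

\subsection{The specialization to $q=1$}

Setting $q=1$ and $E=L$ defines a ring homomorphism $\e$ from the operators
whose coefficients have no pole along $q=1$ to $\BQ(Q)[L]$. Let
$t,s_i,r_p\in\BZ[u,v]$ be obtained from $T,S_i,R_p$ by setting $q=1$ and
replacing $U,V$ by commuting variables $u,v$. By \eqref{eq.UVW},
\begin{equation}
\label{eq.eps}
\e\cA_p=\frac{1-Q}{(1-Q^2)^d}\,(L+Q)^d\,r_p(u,v),
\end{equation}
where
\begin{equation}
\label{eq.uv}
u=\frac{QL+1}{L+Q},\qquad v=\frac{Q^{-1}L+Q^2}{L+Q}=Q+Q^{-1}-u.
\end{equation}

\begin{lemma}
\label{lem.irr}
For $p\ne0$, the polynomial $\e\cA_p$ has degree $d$ and is irreducible in
$\BQ(Q)[L]$.
\end{lemma}

In view of Theorem \ref{thm.main}(c), this is a result of Hoste and Shanahan.
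For a related elementary treatment of the character variety, see \cite{NT}.

\begin{proof}
At $(u,v)=(Q,Q^{-1})$ we have $t=Q+Q^{-1}$, and so $r_p=Q^{-p}$ by
\eqref{eq.R}. This is the coefficient of $L^d$ in $(L+Q)^dr_p$, so the degree
is $d$. Since $L\mapsto u$ is an invertible fractional linear substitution, it
remains to show that $f(u)=r_p(u,x-u)$ is irreducible over $\BQ(Q)$, where
$x=Q+Q^{-1}$.

We first show that $r_p$ is irreducible in $\BQ[u,v]$. Grade this ring by giving
$\alpha=1-u$ weight $-1$ and $\beta=v-1$ weight $1$. Then $t=2+\alpha\beta$ has
weight $0$, and
$$
r_p=(s_p-s_{p-1})+\beta s_p
$$
has two homogeneous components, of weights $0$ and $1$. The difference between
the highest and the lowest weight is additive in products. So in any
factorization of $r_p$ into two factors, one factor is homogeneous, and it
divides both components. But the components are coprime: $s_p$ and $s_{p-1}$ are
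coprime by their recursion, and $s_p-s_{p-1}\equiv1\pmod\beta$ because $s_i=i$
at $t=2$. Hence $r_p$ is irreducible.

By Section \ref{sub.cheb}, $f\in\BZ[x][u]$ has leading term $\pm u^d$. By
Gauss's lemma it is irreducible over $\BQ(x)$. Suppose that it factors over the
quadratic extension $\BQ(Q)$. Then $f=\pm g(u,Q)\,g(u,Q^{-1})$ with $g$ monic in
$u$, and $g\in\BZ[Q^{\pm1}][u]$, again by Gauss's lemma. So $d$ is even, and at
$Q=1$ the coefficient of $u^{d-1}$ in $f$ is an even integer. But if $d$ is even
then $p<0$, and \eqref{eq.RS} with $t=u^2-xu+x+1$ gives
$$
f=s_{|p|+1}-(x-u)s_{|p|}=u^d+(1-|p|x)\,u^{d-1}+\cdots.
$$
Since $1-2|p|$ is odd, we have a contradiction.
\end{proof}

\subsection{The end of the proof}

\begin{lemma}
\label{lem.rat}
For $p\neq0$, the sequence $J_p(n)$ does not agree for large $n$ with a rational
function of $q$ and $q^n$.
\end{lemma}

\begin{proof}
For a nonzero rational function of $q$ and $q^n$, the degree in $q$ and the order
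of vanishing at $q=0$ are $O(n)$. Equations \eqref{eq.J} and \eqref{eq.hatJ}
write $J_p(n)$ as a sum over $0\le k\le m\le n-1$, whose terms have
$$
\deg=nm+pk(k+1)-\tfrac12k(k-1),\qquad
\operatorname{ord}=-nm+\tfrac12m(m+3)+pk(k+1)+\tfrac12k(k-1).
$$
If $p>0$, the first expression is strictly increasing in $k$ and in $m$. So the
term $k=m=n-1$ alone determines $\deg J_p(n)$, which is at least $n(n-1)$. If
$p<0$, the second expression is strictly decreasing in $k$, and its value
$-nm+(p+1)m(m+1)$ at $k=m$ is strictly decreasing in $m$. So
$\operatorname{ord}J_p(n)=pn(n-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(b)]
The order of $\cA_p$ is at most $d$ by construction, and so it is $d$ by Lemma
\ref{lem.irr}. The operators which send $J_p$ into $\BQ(q,q^n)$ form a left
ideal of $\cD$. Let $P$ be a generator. It has positive order by Lemma
\ref{lem.rat}, and $\cA_p=P'P$ for some $P'$ by part (a).

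Rescale $P$ and $P'$ by powers of the central element $q-1$, so that $\e P$ and
$\e P'$ are defined and nonzero. Then $\cA_p=(q-1)^eP'P$, and $e=0$ because
$\e\cA_p$ and $\e P'\,\e P$ are both nonzero. Since $\e\cA_p$ has degree $d$,
neither factor drops in degree under $\e$. Lemma \ref{lem.irr} now forces $P'$
to have order $0$. Hence $\cA_p$ generates the ideal.
\end{proof}

\section{Odds and ends}
\label{sec.odds}

\subsection{Comparison with the $A$-polynomial}

Write $Q=M^2$, and let $\sigma$ be the sign of $p$. Hoste and Shanahan
\cite[Thm.~1]{HS1} proved that, for $p\ge3$ and for $p\le-2$,
\begin{equation}
\label{eq.HS}
A_p=XA_{p-\sigma}-Q^2(L+Q)^4A_{p-2\sigma},
\end{equation}
where $A_0=1$, $A_1=L+Q^3$ and
\begin{align*}
X&=(1+Q^2)L^2+(-1+2Q+2Q^2+2Q^3-Q^4)L+Q^2+Q^4,\\
A_{-1}&=Q^2L^2+(-1+Q+2Q^2+Q^3-Q^4)L+Q^2,\\
A_2&=L^3+(-1+2Q+2Q^2-Q^4+Q^5)L^2+(Q^2-Q^3+2Q^5+2Q^6-Q^7)L+Q^7.
\end{align*}

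\begin{proof}[Proof of Theorem \ref{thm.main}(c)]
We argue as in \cite{Ta}. Under \eqref{eq.uv} we have $Q(L+Q)^2t=X$. Since
$r_{p+1}+r_{p-1}=tr_p$, the polynomials $Q^{|p|}(L+Q)^dr_p$ satisfy
\eqref{eq.HS}. For $p=0,1,-1,2$ they are
$$
1,\qquad L+Q^3,\qquad X-(L+Q)(L+Q^3),\qquad X(L+Q^3)-Q^2(L+Q)^3,
$$
which expand to $A_0,A_1,A_{-1},A_2$. So they equal $A_p$ for all $p$, and
\eqref{eq.eps} finishes the proof.
\end{proof}

\subsection{A recursion in the number of twists}

Garoufalidis and Sun ask whether \eqref{eq.HS} has a non-commutative analogue,
and they report evidence against a linear recursion in $p$ for the operators
themselves \cite[Sec.~5.2]{GS2}. Equation \eqref{eq.R} is an analogue which
holds before the subscripts are attached.

It also gives an efficient way to compute. Multiplying out shows that
$W_{j+1}U_j=U_{j+1}W_j$ and $W_{j+1}V_j=V_{j+1}W_j$, so the padding may be
placed anywhere in a word. Thus, for $R$ of degree less than $j$,
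\begin{equation}
\label{eq.rules}
[R]_j=W_j[R]_{j-1},\qquad [UR]_j=U_j[R]_{j-1},\qquad [VR]_j=V_j[R]_{j-1}.
\end{equation}
Together with $S_{i+1}=TS_i-qS_{i-1}$ and \eqref{eq.RS}, these rules produce
$\cA_p$ with $O(|p|)$ additions and left multiplications by first order
operators.

\appendix

\section{The expansions for $p=\pm1,\pm2$}
\label{sec.expand}

Here we deduce Theorem \ref{thm.sample} from Theorem \ref{thm.main}. Record an
operator $[R]_j$ by the vector $(a_0,\dots,a_j)$ for which
$$
[R]_j=\sum_{s=0}^ja_s(Q)\,\frac{\D_{2s}}{\D_s\cdots\D_{s+j}}\,E^s,
$$
with $a_s=0$ outside this range. Since $E\D_i=\D_{i+2}E$, left multiplication by
$\D_j^{-1}(\lambda E+\mu)$ sends $(a_0,\dots,a_{j-1})$ to the vector with
entries
\begin{equation}
\label{eq.step}
\frac{\lambda\,\D_s\,a_{s-1}(qQ)+\mu\,\D_{s+j}\,a_s(Q)}{\D_j},\qquad 0\le s\le j.
\end{equation}
Start from $[1]_1=(qQ,1)$ and $[V]_1=(q^2Q^2,Q^{-1})$. Then \eqref{eq.rules} and
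\eqref{eq.step} give
{\small
\begin{align*}
[1]_2&=\bigl(q^2Q^2,\ \ q(1+q)Q,\ \ 1\bigr),\\
[U]_2&=\bigl(qQ,\ \ 1+q^2Q^2,\ \ qQ\bigr),\\
[V]_2&=\bigl(q^3Q^3,\ \ q+q^3Q^2,\ \ q^{-1}Q^{-1}\bigr),\\
[UV]_2&=\bigl(q^2Q^2,\ \ Q^{-1}+(q^2-q^3)Q+q^4Q^3,\ \ 1\bigr),\\
[T]_2&=\bigl(q^2Q+q^3Q^3,\ \ 2q+2q^3Q^2-Q^{-1}\D_1\D_3,\ \ q^2Q+q^{-1}Q^{-1}\bigr),\\
[1]_3&=\bigl(q^3Q^3,\ \ q^2(1+q+q^2)Q^2,\ \ q(1+q+q^2)Q,\ \ 1\bigr),\\
[T]_3&=\bigl(q^3Q^2+q^4Q^4,\ \ q^2(2+q)Q+q^4(1+2q)Q^3-q\D_1\D_4,\\
&\qquad 1+2q+q^4(2+q)Q^2-q^{-1}Q^{-1}\D_2\D_5,\ \ q^3Q+q^{-2}Q^{-1}\bigr),\\
[VT]_3&=\bigl(q^4Q^3+q^5Q^5,\ \ q+(2q^4+2q^3-q^2)Q^2+2q^6Q^4-q^2Q\D_1\D_4,\\
&\qquad 2q^{-1}Q^{-1}+(2q^3+2q^2-q)Q+q^6Q^3-q^{-3}Q^{-2}\D_2\D_5,\ \
q+q^{-4}Q^{-2}\bigr).
\end{align*}
}
By \eqref{eq.R}, we have $R_1=V$, $qR_{-1}=T-V$, $R_2=VT-q$ and
$q^2R_{-2}=(T-q)+U(qT-VT)$. So for $p=1,-1,2,-2$ the operator $\kappa[R_p]_d$ is,
respectively,
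\begin{gather*}
Q[V]_1,\qquad Q\bigl([T]_2-[V]_2\bigr),\qquad q^4Q^2\bigl([VT]_3-q[1]_3\bigr),\\
q^4Q^2\Bigl(W_4\bigl([T]_3-q[1]_3\bigr)+U_4\bigl(q[T]_3-[VT]_3\bigr)\Bigr).
\end{gather*}
The first three vectors are read off from the list. The fourth comes from
\eqref{eq.step} with $j=4$, taking $(\lambda,\mu)=(1,qQ)$ for $W_4$ and
$(q^3Q,1)$ for $U_4$. The results are the vectors $(b_0,\dots,b_d)$ of Theorem
\ref{thm.sample}, and \eqref{eq.sample} is \eqref{eq.main} multiplied by
$\kappa$. \qed

\end{document}
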